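\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\mypara}[1]{\vspace{10pt}\noindent\textbf{\sffamily #1}}
\newcommand{\myitpara}[1]{\vspace{6pt}\noindent\textit{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\dbs}{\textsc{dbscan}\xspace}
\newcommand{\dbss}{\textsc{dbscan}$^*$\xspace}
\newcommand{\hdbs}{\textsc{hdbscan}\xspace}
\newcommand{\mst}{\textsc{mst}\xspace}
\newcommand{\minp}{\mbox{\textsc{MinPts}}}
\newcommand{\cdist}{d_{\mathrm{core}}}
\newcommand{\mdist}{d_{\mathrm{mr}}}
\newcommand{\Gmr}{\mathcal{G}_{\mathrm{mr}}}
\newcommand{\Tri}{\mathcal{T}}
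\newcommand{\Ann}{\mathcal{A}}

\title{\dbs and \hdbs in Low-Dimensional Euclidean Spaces\\ for Arbitrary \textsc{MinPts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact density-based clustering when the parameter $\minp=k$ is part of the input.
For $n$ points in the plane we compute the \hdbs hierarchy, and hence the \dbs clustering for any scale~$\eps$, in $O(n\log n+nk^{1/3})$ expected time.
For $k\leq n/2$ this bound is optimal in the algebraic computation tree model, unless Hopcroft's problem can be solved in $o(n^{4/3})$ time.
For $k=O(\log n)$ we obtain $O(n\log n)$ time deterministically.
We also compute the exact hierarchy in subquadratic time for every fixed dimension and every~$k$, which answers a question of de~Berg, Gunawan and Roeloffzen.
In $\Reals^3$ the expected running time is $O(n^{4/3}+nk^{6/11+\gamma})$ for any fixed $\gamma>0$.
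\end{abstract}

\section{Introduction}

Density-based clustering groups together the points of a data set~$D$ that can be linked through densely populated regions.
In \dbs~\cite{eksx}, a point counts as dense when at least $\minp$ points lie within distance~$\eps$ of it.
Its hierarchical version \hdbs~\cite{cms} records the clusters for all values of~$\eps$ at once.
This leaves $\minp$ as the only parameter; it controls how strongly the density estimate is smoothed.
We write $k:=\minp$ and $n:=|D|$ throughout.

De~Berg, Gunawan and Roeloffzen~\cite{bgr} showed that for constant~$k$ both problems can be solved in the plane in $O(n\log n)$ time, deterministically for \dbs and in expectation for \hdbs.
With the dependence on~$k$ made explicit, their algorithms take $O(n\log n+nk)$ and $O(nk\log n)$ time, respectively.
Any method that lists the $k$ nearest neighbors of every point needs $\Omega(nk)$ time, which is quadratic for large~$k$.
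The first question we address is what the true dependence on~$k$ is.

Less is known in higher dimensions.
De~Berg~\etal asked whether the exact hierarchy can be computed in subquadratic time for $d\geq 3$.
The best worst-case bound that we are aware of is still $O(n^2)$, even for constant~$k$; see for instance Wang~\etal~\cite{wygs}.
This is our second question.

\mypara{Our results.}
We compute the planar \hdbs hierarchy in $O(n\log n+nk^{1/3})$ expected time, for every~$k$ (Theorem~\ref{th:plane}).
Thus the $O(n\log n)$ bound extends from constant~$k$ to $k=O(\log^3 n)$, and the running time never exceeds $O(n^{4/3})$.
For $k=O(\log n)$ we obtain $O(n\log n)$ time deterministically.

We match both terms by lower bounds for $k\leq n/2$ (Section~\ref{se:lower}).
Algebraic computation trees need $\Omega(n\log(n/k))$ time.
Moreover, for $k=\omega(\log^3 n)$, a running time of $o(nk^{1/3})$ would solve Hopcroft's problem (does one of $h$ given points lie on one of $h$ given lines?) in $o(h^{4/3})$ time.
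The best known bound for that problem is $O(h^{4/3})$~\cite{cz}.
It is conjectured to be optimal, and this has been proved in a restricted model~\cite{erickson}.

In $\Reals^d$ with $d\geq3$ we compute the exact hierarchy in expected time
\[
O\bigl(B(n)+nk^{\beta+\gamma}\bigr), \qquad \beta:=\frac{d(d-1)}{d^2+d-1}<1,
\]
where $B(n)$ is the time to find a bichromatic closest pair and $\gamma>0$ is arbitrarily small (Theorem~\ref{th:high}).
This is subquadratic for all $d$ and~$k$.
For constant~$k$ the two problems have the same complexity.
For $d\geq 3$ and large~$k$ we do not have a matching lower bound.

\mypara{Further related work.}
Gan and Tao~\cite{gt} gave subquadratic algorithms and hardness results for \dbs with constant~$k$ in dimension $d\geq3$.
For a \emph{single} value of~$\eps$ in the plane, the bound $O(n\log n+nk^{1/3})$ can also be derived by using Wang's batched unit-disk range counting~\cite{wang} inside the algorithm of~\cite{bgr}.
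That route needs all disks to have the same radius.
For the hierarchy the radii differ and are not known in advance, and for $n$ arbitrary disks and $n$ points the best counting bound we know of is $O(n^{15/11+\gamma})$~\cite{aes}.
We get below this by using that all our disks contain roughly the same number of points.

Several of our ingredients come from earlier work.
Reducing spanning trees to bichromatic closest pairs by means of cones is classical in the Euclidean case~\cite{yao,aesw}, where it can be done without logarithmic overhead~\cite{kln,lm}.
Wang~\etal~\cite{wygs} showed that one closest pair per well-separated pair suffices for \hdbs.
Approximations of a level in an arrangement of planes were studied by Har-Peled~\etal~\cite{hks}.
Our sampling analysis follows~\cite{cs,cf}, and the selection scheme is that of Floyd and Rivest~\cite{fr}.
Lemma~\ref{le:cascade} adapts the two-dimensional fractional cascading of Chan and Zheng~\cite{cz} from lines stored in a tree to circles stored in a graph of bounded degree.

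\section{Preliminaries on \dbs and \hdbs}\label{se:prelim}

Let $D$ consist of $n$ points in $\Reals^d$, with repetitions allowed, and let $1\leq k\leq n$.
The dimension $d\geq 2$ is fixed, and we work on a real RAM with square roots.
The letter $\gamma$ denotes an arbitrarily small positive constant.
All our randomized algorithms are Las Vegas algorithms.

The \emph{core distance} $\cdist(p)$ is the $k$-th smallest distance from $p$ to a point of~$D$, counting $p$ itself.
By the triangle inequality,
\begin{equation}\label{eq:lip}
\cdist(q)\leq\cdist(p)+|pq| \qquad\text{for all } p,q\in D.
\end{equation}
At scale~$\eps$, the \emph{core points} are those with $\cdist(p)\leq\eps$.
Joining core points at distance at most~$\eps$ gives a graph whose components are the \dbss clusters.
To obtain the \dbs clusters we add each remaining point to the cluster of its nearest core point, provided that this core point is within distance~$\eps$.

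The \emph{\hdbs hierarchy} is the dendrogram of the \dbss clusterings for all~$\eps$, including the scale at which each point becomes a core point.
Let $\Gmr$ be the complete graph on $D$ weighted by the \emph{mutual reachability distance}
\[
\mdist(p,q):=\max\bigl(\cdist(p),\cdist(q),|pq|\bigr).
\]
The hierarchy can be built in $O(n\log n)$ time from the core distances and a minimum spanning tree (\mst) of~$\Gmr$~\cite{cms,bgr}.
The core distances can be computed deterministically in $O(n\log n+nk)$ time~\cite{ck}.

\mypara{Cones.}
Partition $\Reals^d\setminus\{0\}$ into $O(1)$ simplicial cones of angular diameter at most $\pi/6$, and fix a ray in each cone as its axis.
The \emph{projection} of a point $q\in p+C$ is the length of the orthogonal projection of $q-p$ onto the axis of the cone~$C$.

\begin{fact}[{\cite[Chapters 4 and 5]{ns}}]\label{fa:cones}
If $s,q\in p+C$ and the projection of $s$ is at most that of~$q$, then $|ps|\leq 2|pq|$ and $|sq|<|pq|$.
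A point of $D\cap(p+C)$ with smallest projection can be found, for all $p\in D$ and all cones~$C$, in $O(n\log^{d-1}n)$ total time.
\end{fact}

\mypara{Range searching.}
We lift a sphere with center $x$ and radius $\rho$ to the point $(x,\rho^2-|x|^2)\in\Reals^{d+1}$.
We lift a point $p$ to the hyperplane $h_p:=\{(x,t): t=|p|^2-2\langle p,x\rangle\}$.
Then $p$ is inside the sphere exactly when $h_p$ passes below the lifted sphere.

\begin{fact}[\cite{am} for $d=2$, and \cite{ams,mp} in general]\label{fa:range}
After $O(m^{1+\gamma})$ expected preprocessing of $m$ points in $\Reals^d$, the points in a semialgebraic range of constant complexity can be counted in $O(m^{1-1/d+\gamma})$ time.
They can be reported in additional time proportional to their number.
\end{fact}

\begin{lemma}\label{le:select}
Let $P$ be a set of $m$ points in $\Reals^d$ and let $r\geq1$.
After $O(m^{1+\gamma}r^d)$ expected preprocessing, each of the following takes $O(m^{\gamma}(1+m/r)^{1-1/d})$ expected time:
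(i)~counting the points in a ball or an annulus,
(ii)~drawing a uniformly random point from an annulus, and
(iii)~finding the $j$-th nearest point to a query point, for any~$j$.
\end{lemma}
\begin{proof}
We may assume $r\leq m$.
In $O(mr^d)$ time we can cut $\Reals^{d+1}$ into $O(r^{d+1})$ simplices, each crossed by at most $m/r$ of the hyperplanes~$h_p$.
The construction provides the crossing lists, the number of hyperplanes below each simplex, and logarithmic-time point location~\cite{chazelle}.
Apply Fact~\ref{fa:range} to the points of each list.
A ball is then handled by one point location and one range query, and an annulus is a difference of two balls.

For (ii), build this structure for every node of a balanced binary tree on~$P$.
Descend the tree, choosing each child with probability proportional to its count.
For (iii), maintain an open annulus around the query point that contains the answer.
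Draw a random point from it, and compare $j$ with the counts for the open and the closed ball through that point.
This either identifies the answer or shrinks the annulus.
As in quickselect, $O(\log m)$ iterations are expected.
All logarithmic factors are absorbed by $m^\gamma$.
\end{proof}

\section{A fast algorithm for the spanning tree}\label{se:mst}

In this section the core distances are given, and we compute an \mst of $\Gmr$ in time independent of~$k$.
Let $B(m)$ bound the time to find the closest red-blue pair among $m$ points in~$\Reals^d$.
In the plane we take $B(m)=m\log m$.
For $d\geq3$ we assume that $B(2m)=O(B(m))$ and that $B(m)/m^{1+\eta}$ is nondecreasing for some $\eta>0$.
Valid choices, for expected time, are $m^{4/3}$ when $d\in\{3,4\}$~\cite{cz} and $m^{2-2/(\lceil d/2\rceil+1)+\gamma}$ in general~\cite{aesw}.

Coinciding points have equal core distances, so we can keep one copy and attach the others to it.
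We therefore assume that the points are distinct.
Order the edges of $\Gmr$ by $\mdist$, breaking ties by Euclidean length and then arbitrarily.
Let $T^*$ be the \mst for this order.

\mypara{Step 1: Compute the scales.}
For a point $p$ and a cone $C$, let $p_C$ be the point of $D\cap(p+C)$ given by Fact~\ref{fa:cones}, if there is one.
The \emph{scales} of $p$ are the $O(1)$ numbers $\cdist(p)$ and $|pp_C|$.

\begin{lemma}\label{le:scales}
If $(p,q)$ is an edge of $T^*$ of weight~$t$, then $p$ and $q$ each have a scale in $[t/2,2t]$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider~$p$.
Let $C$ be the cone with $q\in p+C$, and let $s:=p_C$.
We have $\cdist(p)\leq t$ and $|ps|\leq2|pq|\leq2t$.
So if the claim fails, both $\cdist(p)$ and $|ps|$ are less than $t/2$.
Then \eqref{eq:lip} gives $\cdist(s)<t$.
Hence $\mdist(p,s)<t$, and in particular $s\neq q$.
Fact~\ref{fa:cones} gives $|sq|<|pq|$, and so $\mdist(s,q)\leq t$.
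Thus $(p,s)$ and $(s,q)$ both precede $(p,q)$ in our order, which contradicts $(p,q)\in T^*$.
\end{proof}

\mypara{Step 2: Build boxes at every scale.}
Sort the positive scales of all points.
Let $\tau_1$ be the smallest one, and let $\tau_{i+1}$ be the smallest one exceeding $2\tau_i$.
Let $D_i$ be the set of points that have a scale in $[\tau_i/4,8\tau_i]$.
A number lies in $O(1)$ of these intervals, so $\sum_i|D_i|=O(n)$.

We divide each $D_i$ into boxes, much as in~\cite{bgr}.
For each coordinate axis, scan $D_i$ in sorted order, and start a new slab whenever the coordinate exceeds the first coordinate of the current slab by more than $\tau_i/(2\sqrt d)$.
Number the slabs consecutively.
A \emph{box} is a nonempty class of points that share all $d$ slab numbers, so its diameter is at most $\tau_i/2$.
Two boxes are \emph{neighbors} if their slab numbers differ by at most $8\sqrt d+1$ on every axis.
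Each box has $O(1)$ neighbors, and points within distance $4\tau_i$ lie in the same box or in neighboring boxes.
By sorting, all boxes and neighbors are found in $O(n\log n)$ total time.

\mypara{Step 3: Select the edges.}
In each box, call a point of minimum core distance the \emph{center}, and join it to all other points of the box.
For each pair of neighboring boxes, add an edge between them that minimizes~$\mdist$.
Let $E$ be the resulting set of $O(n)$ edges.

\begin{lemma}\label{le:edges}
An \mst of $(D,E)$ is an \mst of $\Gmr$.
\end{lemma}
\begin{proof}
It suffices to connect the endpoints of each edge $(p,q)\in T^*$, of weight $t$ say, by edges of $E$ of weight at most~$t$.
The scale of $p$ given by Lemma~\ref{le:scales} lies in $[\tau_i,2\tau_i]$ for some~$i$.
Hence $\tau_i/2\leq t\leq4\tau_i$, and both $p$ and $q$ belong to~$D_i$.
Boxes of $D_i$ have diameter at most~$t$.
So any point of such a box with core distance at most~$t$ is the center, or is joined to the center by an edge of weight at most~$t$.
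This settles the case where $p$ and $q$ share a box.
Otherwise their boxes are neighbors, and the edge $(a,a')$ selected between them has weight at most~$t$.
In particular $a$ and $a'$ have core distance at most~$t$.
We can then go from $p$ through its center to~$a$, on to~$a'$, and through the other center to~$q$.
\end{proof}

\begin{lemma}\label{le:wcp}
For sets $A,A'\subset D$ of total size $m$, a pair in $A\times A'$ minimizing $\mdist$ can be found in $O(B(m))$ time.
\end{lemma}
\begin{proof}
We first solve the \emph{one-sided} problem of minimizing $\max(\cdist(a'),|aa'|)$.
In the plane it suffices to locate every $a'\in A'$ in the Voronoi diagram of~$A$.
For $d\geq3$, split $A'$ into a light and a heavy half at its median core distance~$\mu$.
Find the closest pair between $A$ and the light half.
If its distance is at most $\mu$, no pair with a heavy point is better, and we discard the heavy half.
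Otherwise it is the best pair with a light point, so we record it and discard the light half.
Now halve $A$ arbitrarily and recurse on both parts.
The total time is $O(\sum_i2^iB(m/2^i))=O(B(m))$.

For the original problem, split $A\cup A'$ into a light and a heavy half at its median core distance~$\mu$.
Find the closest pair of $A\times A'$ within the light half.
If its distance is at most~$\mu$, an optimal pair lies in the light half, and we recurse there.
Otherwise it is the best pair within the light half, if that half has any pair.
The pairs with one light and one heavy point then form two one-sided problems, and we recurse on the heavy half for the remaining pairs.
The total time is $O(\sum_iB(m/2^i))=O(B(m))$.
\end{proof}

\mypara{Putting it all together.}
Each instance of Lemma~\ref{le:wcp} in Step~3 has size at most~$n$, and the sizes add up to $O(n)$.
Step~3 therefore takes $O(B(n))$ time.
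This dominates Steps~1 and~2 and the computation of an \mst of $(D,E)$.

\begin{theorem}\label{th:mst}
Given the core distances of $n$ points in $\Reals^d$, for any $k$, an \mst of $\Gmr$ and the \hdbs hierarchy can be computed in $O(B(n))$ time.
The reduction is deterministic, and in the plane the total time is $O(n\log n)$.
\end{theorem}

\section{A fast algorithm for \hdbs in the plane}\label{se:plane}

It remains to compute the core distances.
At the end of this section we reduce this to $O(n/k)$ instances of size $O(k)$ of the following problem.
We are given $m\geq k$ \emph{sites} and at most $m$ \emph{queries} in the plane, and we want the $k$-th nearest site of every query.
Our goal is $O(m^{4/3})$ expected time, so we may assume that $m$ exceeds a suitable constant.

The plan is to keep an annulus around each query that contains the answer, and to narrow it in a constant number of rounds.
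After lifting, all these annuli lie close to the $k$-th level of an arrangement of planes.
We will see that the neighborhood of this level can be covered by few tetrahedra, and that each plane meets it in a connected set.
A site can therefore walk through its tetrahedra at constant cost per step.

We assume general position, by symbolic perturbation~\cite{em} of the sites, the queries and the radii.
Copies of an object are perturbed independently.
A $k$-th nearest site in the perturbed instance is also one in the original instance.

\subsection{Searching in many arrangements}

\begin{lemma}\label{le:cascade}
Let $G$ be a graph of maximum degree at most~$5$ in which every node $v$ holds a set $\Ann_v$ of at most $z$ annuli, where $z\geq1$.
Let $P$ be a set of $m$ points, some of them marked.
Each $p\in P$ comes with a connected (possibly empty) subgraph $G_p$ of~$G$, and we put $P_v:=\{p: v\in G_p\}$.
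For all nodes $v$ and all $A\in\Ann_v$, we can count the points of $P_v$ in the inner disk of~$A$ and list the marked points of $P_v$ in~$A$, in total expected time
\[
O\Bigl(|G|z^2+m\log(mz)+\sum_p|G_p|+I\Bigr),
\]
where $I$ is the total length of the lists.
\end{lemma}
\begin{proof}
Represent a circle with center $(a,b)$ and radius $\rho$ by the graphs of $b-g(x)$ and $b+g(x)$.
Here $g(x):=\sqrt{\rho^2-(x-a)^2}$ if $|x-a|\leq\rho$, and $g(x):=\rho-|x-a|$ otherwise.
A point is inside the circle exactly when it is above the first curve and below the second.
Each node is thus the \emph{home} of at most $4z$ curves, and any two curves cross $O(1)$ times.

\myitpara{Sharing curves.}
Every curve independently draws a nonnegative integer, its \emph{reach}, which is at least $i$ with probability $10^{-i}$.
Let $L_v$ consist of the curves whose reach is at least the distance in $G$ from their home to~$v$.
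At most $5^i$ nodes are at distance $i$ from any node.
So $|L_v|$ is a sum of independent indicators with mean at most $8z$, and $\Ex|L_v|^2=O(z^2)$.
For the same reason, all sets $L_v$ can be formed in $O(|G|z)$ expected time.
Distances from adjacent nodes differ by at most one, which gives the following property.
\begin{itemize}
\item[$(*)$] If $u$ and $v$ are adjacent then, conditioned on $L_v$, the curves of $L_v$ belong to $L_u$ independently, each with probability at least $1/10$.
\end{itemize}

Construct the arrangement of each $L_v$, in $O(|L_v|^2)$ expected time~\cite{cs,mulmuley}.
Let $M$ range over $L_v$ and the sets $L_u\cap L_v$ for the neighbors $u$ of~$v$.
By walking along the curves, label every edge of the arrangement with the number of curves of $M$ below it.
The edges that lie on curves of $M$ and have label $i-1$ form an $x$-monotone path, the \emph{$i$-th level of~$M$}.
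These paths have total length $O(|L_v|^2)$, and we keep a cursor on each of them.

We process the points by increasing $x$-coordinate.
To \emph{access} a path means to advance its cursor to the edge at the current $x$-coordinate.
Cursors only move to the right, so an access costs $O(1)$, apart from a total of $O(|L_v|^2)$ per node.

\myitpara{Locating a point.}
For each $v\in G_p$ we want the edge directly below $p$ in the arrangement of~$L_v$, if there is one.
At one node of $G_p$ we find it by binary search over the levels.
We then traverse~$G_p$.
When we move from $u$ to~$v$, the edge found at $u$ tells us the number $i$ of curves of $L_u\cap L_v$ below~$p$.
In the arrangement of $L_v$, access the $i$-th level of $L_u\cap L_v$.
Its labels show that the edge obtained lies on the $j$-th level of~$L_v$, say; if $i=0$, put $j:=0$.
Now access the levels $j+1,j+2,\ldots$ of $L_v$ until one passes above~$p$.
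The curves encountered before that are consecutive curves directly below $p$ that are not in~$L_u$.
By $(*)$, their expected number is at most~$9$.

\myitpara{Counting and reporting.}
We now know the face of every point of $P_v$ in the arrangement of~$L_v$.
Follow an Euler tour of a spanning tree of the dual graph.
Each step crosses one curve, so it affects at most one annulus of~$\Ann_v$.
Maintain the number $\sigma$ of points in the faces visited so far.
When the tour enters an inner disk, subtract $\sigma$ from the counter of that disk.
When it leaves the disk or ends inside it, add~$\sigma$.
Also maintain a linked list of the annuli containing the current face.
On the first visit to a face, report its marked points for each annulus in the list.
This takes $O(|L_v|^2+|P_v|)$ time plus the size of the output.
\end{proof}

\subsection{The tetrahedra near the $k$-th level}

Scale and translate the instance so that all sites and queries lie in the unit disk.
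Take an equilateral triangle inscribed in the circle of radius~$10$ around the origin, and add $m$ \emph{dummy sites} within distance~$1$ of each corner.
The original sites are called \emph{real}.
The dummy sites do not affect the answers.

The \emph{level} $\ell(y)$ of a point $y\in\Reals^3$ is the number of planes $h_p$, real or dummy, that pass strictly below it.
For every $j$, the arrangement of these $4m$ planes has $O(m^2)$ vertices of level~$j$, since they are vertices of a single higher-order Voronoi diagram~\cite{lee,cs}.
Fix a tetrahedron $\Omega$ whose interior contains the lifts of all circles with radius at most $24$ and center within distance $25$ of the origin.

Let $N$ be a parameter with $4m^{2/3}\leq N\leq m$, and put $r:=m/N$.
Let $R$ contain each plane independently with probability $1/N$.
Let $\Tri(R)$ be the \emph{bottom-vertex triangulation} of the arrangement of $R$ inside~$\Omega$.
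That is, each 2-face is triangulated from its lowest vertex, and then each cell is triangulated from its lowest vertex.
A plane \emph{crosses} a tetrahedron if it meets its interior.
We use the following standard properties~\cite{cf}, \cite[Section~6.5]{matbook}.
\begin{itemize}
\item[(T1)] $\Tri(R)$ is a simplicial complex. Each cell consists of $O(|R|+1)$ tetrahedra that share a vertex.
\item[(T2)] Every tetrahedron has an edge of the clipped arrangement as one of its edges, and each such edge plays this role for $O(1)$ tetrahedra.
\item[(T3)] A tetrahedron $\Delta$ that occurs for some sample is in $\Tri(R)$ exactly when $R$ contains the at most $12$ planes through the vertices of $\Delta$ and no plane crossing~$\Delta$.
\end{itemize}

Let $w(\Delta)$ be the number of planes crossing $\Delta$, and let $\ell(\Delta)$ be the number of planes passing below its interior.
Interior points of $\Delta$ have levels in $[\ell(\Delta),\ell(\Delta)+w(\Delta)]$; on the boundary the level can be smaller by at most~$3$.
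We call $\Delta$
\begin{itemize}
\item \emph{good} if $[\ell(\Delta),\ell(\Delta)+w(\Delta)]\subseteq[k-22N,\,k+22N]$, and
\item \emph{relevant} if $|\ell(\Delta)-k|\leq w(\Delta)+23N$.
\end{itemize}
Put $S:=\{y\in\Omega:|\ell(y)-k|\leq22N\}$.
The interior of a good tetrahedron lies in~$S$, and every closed tetrahedron that meets $S$ is relevant.

\begin{lemma}\label{le:sample}
(i) For a fixed generic point $y\in\Omega$, the tetrahedron $\Delta\in\Tri(R)$ containing $y$ has $w(\Delta)>21N$ with probability at most $1/8$.

(ii) The sum of $w(\Delta)+N$ over the relevant $\Delta\in\Tri(R)$ has expectation $O(Nr^2)=O(mr)$.
In particular, the expected number of relevant tetrahedra is $O(r^2)$.
\end{lemma}
\begin{proof}
Let $R'$ be a sample taken with probability $1/(2N)$.
By (T3) and the inequality $1-1/N\leq(1-1/(2N))^2$, every tetrahedron satisfies
\begin{equation}\label{eq:decay}
\Pr[\Delta\in\Tri(R)]\leq2^{12}\,e^{-w(\Delta)/(2N)}\Pr[\Delta\in\Tri(R')].
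\end{equation}
Exactly one tetrahedron of $\Tri(R')$ contains $y$.
So the probability in (i) is at most $2^{12}e^{-21/2}<1/8$.

For (ii), let $j\geq1$ and consider the relevant tetrahedra with $(j-1)N\leq w(\Delta)<jN$.
Their vertices have levels within $(2j+24)N$ of~$k$.
The full arrangement has $O(jNm^2)$ such vertices.
Each is a vertex of the arrangement of $R'$ with probability $(2N)^{-3}$, so $O(jr^2)$ of them survive in expectation.
The clipped arrangement of $R'$ also has an expected $O(r^2)$ vertices on the boundary of~$\Omega$.
Vertices have degree at most six, so by (T2) the expected number of these tetrahedra in $\Tri(R')$ is $O(jr^2)$.
By \eqref{eq:decay}, the expectation in (ii) is $\sum_{j\geq1}(j+1)N\cdot O(e^{-j/2}jr^2)=O(Nr^2)$.
\end{proof}

Call two tetrahedra \emph{adjacent} if they share a facet.

\begin{lemma}\label{le:connected}
Let $p$ be a real site.
Any two good tetrahedra of $\Tri(R)$ crossed by $h_p$ are linked by a sequence of adjacent relevant tetrahedra crossed by~$h_p$.
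\end{lemma}
\begin{proof}
We first show that $S\cap h_p$ is path-connected.
The points of $h_p$ are the lifts of the circles through~$p$.
Write the center of such a circle as $p+\lambda u$, with $\lambda\geq0$ and $|u|=1$.
Another site $p'$ is inside the circle exactly when $\lambda>\lambda_{p'}(u)$, where
\[
\lambda_{p'}(u):=\frac{|pp'|^2}{2\langle p'-p,u\rangle}
\]
if the denominator is positive, and $\lambda_{p'}(u):=\infty$ otherwise.
Hence for fixed $u$ the level is nondecreasing in~$\lambda$.

The functions $\lambda_{p'}$ are continuous maps into $(0,\infty]$, and so is their pointwise $k$-th smallest value $\lambda^*(u)$.
For every $u$, all sites $p'$ in one of the three dummy groups satisfy $\langle p'-p,u\rangle\geq3$ and $|pp'|\leq12$.
Since $m\geq k$, this gives $\lambda^*(u)\leq24$.
The centers $p+\lambda^*(u)u$ thus define a closed curve on $h_p$ inside~$\Omega$.
Its points have level $k-1$ or $k-2$, so it lies in~$S$.
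Any point of $S\cap h_p$ is joined to this curve by a straight segment along which $u$ is fixed.
The segment lies in $S$, because $\Omega$ is convex and the level is monotone along it.
So $S\cap h_p$ is path-connected.

If $h_p$ crosses some tetrahedron, then $h_p\notin R$, and $h_p$ contains no vertex of $\Tri(R)$.
Both good tetrahedra contain a point of $S\cap h_p$; join these points by a path in $S\cap h_p$.
Every closed tetrahedron that meets the path is relevant and is crossed by~$h_p$.
The tetrahedra containing any one point are linked through shared facets.
Since the path is connected, so are all the tetrahedra that meet it.
\end{proof}

\subsection{Finding the $k$-th nearest sites}

From now on, every annulus is centered at a query and has outer radius at most~$3$, so it contains only real sites.
Its two circles lift to the \emph{ends} of a vertical segment in~$\Omega$.
The sites in the annulus are those whose planes cross this segment.
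We call the annulus \emph{thin} if it contains the $k$-th nearest site of its query and at most $m^{2/3}$ sites in all.
The ends of a thin annulus have levels within $m^{2/3}$ of~$k$.

\begin{lemma}\label{le:annuli}
Suppose we are given at most $m$ annuli and a set of marked sites.
There is an algorithm that counts the sites in each inner disk and lists the marked sites in each annulus.
Its output is always correct.
If all annuli are thin, its expected running time is $O(m^{4/3}+I)$, where $I$ is the total length of the lists.
\end{lemma}
\begin{proof}
Build the structure of Fact~\ref{fa:range} on all sites.
We answer the annuli in a sequence of \emph{trials}.
Let $s$ be the number of unanswered annuli.
If $s\leq m^{3/4}$, we finish with Fact~\ref{fa:range}, in $O(m^{5/4+\gamma})$ time plus the size of the output.
Otherwise we run a trial with
\[
N:=4m^{4/3}/s^{2/3}, \qquad z:=\lceil\sqrt N\rceil.
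\]
Then $4m^{2/3}\leq N\leq m$, and we have $s/z=O(r^2)$ and $mr=O((sm)^{2/3})$.
The time bounds below are expectations, and they assume that the annuli are thin.

\myitpara{Finding the tetrahedra.}
Draw a fresh sample $R$.
Construct its arrangement, a point-location structure~\cite{chazelle}, and $\Tri(R)$, in $O(r^3)$ time.
Locate each of the $2s$ ends by finding its cell and testing the tetrahedra of that cell.
This takes $O(r^3+sr)=O(mr)$ time in total.

For a given $\Delta$, the sites counted by $\ell(\Delta)$ and by $w(\Delta)$ form Boolean combinations of four disks.
So both numbers can be computed in $O(m^{1/2+\gamma})$ time.
Evaluate them for the tetrahedra containing ends, which are relevant because they meet~$S$.
Starting from these, find by graph search all relevant tetrahedra that are reachable through relevant tetrahedra, and list the planes crossing each.
By Lemma~\ref{le:sample}(ii) and $r\leq m^{1/3}$, this takes $O(m^{7/6+\gamma}+mr)$ time.

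An annulus is \emph{served} in this trial if its two ends lie in the same cell of the arrangement of~$R$ and each lies in a good tetrahedron.
Consider a thin annulus.
Its segment is crossed by a plane of $R$ with probability at most $m^{2/3}/N\leq1/4$.
A tetrahedron containing one of its ends is good whenever $w(\Delta)\leq21N$.
By Lemma~\ref{le:sample}(i), the annulus is therefore served with probability at least $1/2$.

\myitpara{Answering the served annuli.}
Let $G$ be the adjacency graph of the relevant tetrahedra that we found.
For each good $\Delta$, divide the served annuli with an end in $\Delta$ into as few groups of size at most $z$ as possible.
Attach to $\Delta$ a path with one new node for each group; this node holds the annuli of the group.
Now $G$ has maximum degree at most~$5$, and its expected size is $O(r^2+s/z)=O(r^2)$.

For a real site $p$, consider the tetrahedra of $G$ crossed by~$h_p$.
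By Lemma~\ref{le:connected}, all those with an attached path lie in one component of the subgraph that they induce.
Let $G_p$ be this component together with its attached paths, or the empty graph if there are no such paths.
It can be read off the crossing lists.
A good tetrahedron is crossed by at most $44N$ planes, so Lemma~\ref{le:sample}(ii) gives $\Ex\sum_p|G_p|=O(mr)$.
Apply Lemma~\ref{le:cascade}.
This takes $O(mr+m\log m)$ time plus the size of its output.
For a node attached to~$\Delta$, the set $P_v$ consists of all real sites whose planes cross~$\Delta$.

Consider a served annulus with lower end $y\in\Delta$ and upper end $y'\in\Delta'$.
The number of sites in its inner disk is $\ell(\Delta)$ plus the count obtained at~$\Delta$.
By (T1), $\Delta$ and $\Delta'$ share a vertex~$o$.
The plane of a site in the annulus separates $y$ from~$y'$.
It is not in~$R$, so it avoids $o$ and separates $o$ from $y$ or from~$y'$.
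It therefore crosses $\Delta$ or~$\Delta'$.
Thus each marked site in the annulus is reported once or twice, and we remove the duplicates.
This argument does not use thinness.

\myitpara{Total time.}
Apart from reporting, a trial takes $O((sm)^{2/3}+m^{5/4})$ time.
After $i$ trials we have $\Ex s\leq m/2^i$.
So the expected number of trials is $O(\log m)$, and by Jensen's inequality the terms $(sm)^{2/3}$ sum to $O(m^{4/3})$ in expectation.
\end{proof}

\begin{lemma}\label{le:batch}
Given $m\geq k$ sites and at most $m$ queries in the plane, the $k$-th nearest site of every query can be found in $O(m^{4/3})$ expected time.
\end{lemma}
\begin{proof}
We first describe how an annulus is narrowed.
Suppose it contains at most $K\leq m$ sites, and the answer is the $j$-th nearest among them.
Mark each real site independently with probability~$\alpha$, where $\alpha K\geq m^{1/3}$, and put $\delta:=4\sqrt{\alpha K\ln m}$.
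Let $X(i)$ be the number of marked sites among the $i$ nearest sites of the annulus.
By Chernoff's bound, $|X(i)-\alpha i|<\delta$ holds for all $i$ and all queries, except with probability $O(m^{-3})$.

Move the inner circle to just outside the marked site of rank $\lfloor\alpha j-\delta\rfloor$ in the annulus.
Move the outer circle to just outside the marked site of rank $\lceil\alpha j+\delta\rceil$.
If one of these sites does not exist, leave that circle in place.
If the bounds on $X(i)$ hold, the new annulus still contains the answer, and the number of sites in it is at most
\begin{equation}\label{eq:narrow}
(4\delta+2)/\alpha\leq20\sqrt{(K/\alpha)\ln m}.
\end{equation}

We start with annuli that contain all real sites, so $K=m$ and $j=k$, and we use $\alpha=m^{-1/4}$.
Apply Lemma~\ref{le:select} with parameter $m^{1/4}$ to the $O(m^{3/4})$ marked sites.
This finds the two required sites for all queries in $O(m^{5/4+\gamma})$ total time.
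By \eqref{eq:narrow}, the new annuli contain $O(m^{5/8}\sqrt{\log m})$ sites, so they are thin.

We then run four rounds with $K=m^{6/9},m^{5/9},m^{4/9},m^{3/9}$, each with fresh marks and $\alpha=m^{1/3}/K$.
In each round, Lemma~\ref{le:annuli} provides the rank $j$ and the marked sites of every annulus.
Since $\Ex I\leq m\cdot m^{1/3}$, this takes $O(m^{4/3})$ expected time.
In the first three rounds we narrow the annuli using linear-time selection.
By \eqref{eq:narrow}, this leaves at most $20Km^{-1/6}\sqrt{\ln m}\leq Km^{-1/9}$ sites in each.
In the last round $\alpha=1$, so all sites of the annulus are listed and we select the $j$-th.

We accept the result only if every $j$ lies between $1$ and the length of its list, and in that case the result is correct.
To cover the event that some narrowing step fails, we run the $O(m^2)$-time brute-force algorithm alongside, and stop as soon as either has an accepted result.
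That event has probability $O(m^{-3})$, so the expected time remains $O(m^{4/3})$.
\end{proof}

\mypara{Putting it all together.}
Compute a shallow cutting of the planes $h_p$ with $p\in D$, in $O(n\log n)$ time~\cite{ct}.
This is a partition of $\Reals^2$ into $O(n/k)$ possibly unbounded triangles.
Each triangle has a list of $O(k)$ points of~$D$ that includes the $k$ nearest neighbors of every point in the triangle.
Locate the points of $D$ in this partition, and divide those in each triangle into as few batches of size at most $k$ as possible.
There are $O(n/k)$ batches, and Lemma~\ref{le:batch} finds the core distances for one batch in $O(k^{4/3})$ expected time.
Alternatively, we can use the deterministic algorithm of~\cite{ck}.

Theorem~\ref{th:mst} then gives the hierarchy.
For a given $\eps$, the \dbss clusters can be read off the hierarchy.
The other points are assigned in $O(n\log n)$ time using the Voronoi diagram of the core points.

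\begin{theorem}\label{th:plane}
Let $D$ be a set of $n$ points in $\Reals^2$, and let $\minp=k$ with $1\leq k\leq n$.
The \hdbs hierarchy of $D$ can be computed in $O(n\log n+nk^{1/3})$ expected time, and in $O(n\log n+nk)$ deterministic time.
The same bounds hold for the \dbs clustering, for any~$\eps$.
\end{theorem}

\section{\hdbs in higher dimensions}\label{se:high}

Let $d\geq3$, and recall that $\beta=d(d-1)/(d^2+d-1)$.
If $k<n^\eta$, the algorithm of~\cite{ck} finds the core distances in $O(n^{1+\eta})=O(B(n))$ time.
For larger $k$ we use the following lemma.

\begin{lemma}\label{le:high}
All core distances can be computed in $O(nk^{\beta+\gamma}\log^{O(1)}n)$ expected time.
\end{lemma}
\begin{proof}
Let $F_C(p)$ consist of the $k$ points of $D\cap(p+C)$ with smallest projection, or of all these points if there are fewer than~$k$.
Call $p$ a \emph{candidate} for $q$ if $q\in F_C(p)$ for some cone~$C$.
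Suppose that $q\in(p+C)\setminus F_C(p)$.
By Fact~\ref{fa:cones}, all $k$ points of $F_C(p)$ are strictly closer to $q$ than $p$ is, and so $|pq|>\cdist(q)$.
Hence $\cdist(q)$ is the $k$-th smallest distance from $q$ to its candidates and its own copies.

For a fixed $C$, the set $F_C(p)$ is an orthogonal range in $d+1$ linear coordinates: one for each facet of $C$, and the projection, with ties broken by index.
Its last bound can be found by binary search.
A range tree thus represents $F_C(p)$ as a disjoint union of $\log^{O(1)}n$ canonical sets, each of size at most~$k$.
For each canonical set $Q$ that is used, let $P_Q$ be the set of points $p$ that use it.
The candidates for $q$ are the disjoint union of the sets $P_Q$ with $q\in Q$, and
\[
\sum_Q\bigl(|Q|+|P_Q|\bigr)=O(n\log^{O(1)}n).
\]

Cut each $P_Q$ into $\lceil|P_Q|/k\rceil$ chunks of size at most~$k$, and apply Lemma~\ref{le:select} to each chunk with $r:=k^{\beta/d}$.
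Preprocessing costs $O(k^{\beta+\gamma})$ per point of a chunk.
Since $(1-\beta/d)(1-1/d)=\beta$, an operation on a chunk costs $O(k^{\beta+\gamma})$ as well.
For each $q$, run the quickselect procedure of Lemma~\ref{le:select}(iii) on the union of its chunks.
Counts are added over the chunks, and a random point is drawn by first choosing a chunk with probability proportional to its count.
This takes $O(\log n)$ expected operations for each pair of a point and one of its chunks.
A canonical set $Q$ contributes $|Q|\lceil|P_Q|/k\rceil\leq|Q|+|P_Q|$ such pairs, and the bound follows.
\end{proof}

For $k\geq n^\eta$ the logarithmic factors are absorbed by $k^\gamma$.
Together with Theorem~\ref{th:mst}, this gives the following result.

\begin{theorem}\label{th:high}
Let $D$ be a set of $n$ points in $\Reals^d$ with $d\geq3$, and let $\minp=k$ with $1\leq k\leq n$.
The \hdbs hierarchy of $D$ can be computed in $O(B(n)+nk^{\beta+\gamma})$ expected time.
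In particular, the expected time is $O(n^{4/3}+nk^{6/11+\gamma})$ for $d=3$, it is $O(n^{4/3}+nk^{12/19+\gamma})$ for $d=4$, and it is $O(n^{2-c_d})$ with $c_d>0$ for every $d$ and all~$k$.
\end{theorem}

\section{Lower bounds}\label{se:lower}

For constant $k$, the term $B(n)$ is unavoidable.
Given red and blue points, replace each by $k$ copies.
All core distances become zero, so the smallest $\eps$ at which a cluster contains both colors is the distance of the closest red-blue pair.
We now turn to the two terms of Theorem~\ref{th:plane}.

\begin{theorem}\label{th:hopcroft}
Let $3\leq k\leq n/2$.
For some $h$ with $h^{4/3}=\Theta(nk^{1/3})$, Hopcroft's problem for $h$ points and $h$ lines reduces in $O(n\log n)$ time to computing the \hdbs hierarchy of $n$ points in the plane with $\minp=k$.
If the points and lines have integer coordinates and coefficients, it also reduces to finding the core points for a single~$\eps$.
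\end{theorem}
\begin{proof}
Let $t:=\lfloor(k-1)/2\rfloor$.
By one primal and one dual cutting, an instance of size $h=tr^3$ can be split in $O(hr\log(2r))$ time into $O(r^4)$ subinstances, each consisting of at most $t$ of the points and at most $t$ of the lines~\cite{matousek}, \cite[Section~2]{cz}.
Choose $r=\Theta((n/k)^{1/4})$ so that there are at most $n/(2k)$ subinstances; for $r=1$ no splitting is needed.
Then $h^{4/3}=\Theta(nk^{1/3})$, and the splitting takes $O(n\log n)$ time.

We turn each subinstance into a gadget with at most $2k$ points.
The gadgets are placed far apart, and distant extra points bring the total to~$n$.
If a subinstance has $t'$ lines, repeat its points until there are exactly $k-1-t'$ of them.
The gadget consists of these points and two further points for each line.

For the first claim, scale the subinstance so that all points and lines are within distance $1/4$ of the origin.
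For a line $\langle u,x\rangle=c$ with $|u|=1$, add the two points $\xi u$, where $\xi$ ranges over the roots of $\xi^2-2c\xi-1=0$.
These roots have opposite signs, and every $x$ satisfies
\[
|\xi u-x|^2-(1+|x|^2)=2\xi\,(c-\langle u,x\rangle).
\]
So the closed disk of radius $\sqrt{1+|x|^2}$ around a given point $x$ contains both added points if $x$ is on the line, and exactly one of them otherwise.
It also contains all $k-1-t'$ given points.
Hence $\cdist(x)\leq\sqrt{1+|x|^2}$ exactly when $x$ lies on one of the lines.

For the second claim, let $M\geq1$ bound the absolute values of all input integers.
Put $\zeta:=1/(4M)$ and $\eps:=16M^3$.
A given point that is not on a given line has distance at least $2\zeta$ from it.
For each line, add the two points on its normal through the origin at distance $\eps-\zeta$ from the line.
Consider one such added point and a given point~$x$.
If $x$ is on the line or on the same side as the added point, their squared distance is at most $(\eps-\zeta)^2+4M^2\leq\eps^2$.
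If $x$ is strictly on the other side, their distance is at least $\eps+\zeta$.
The given points are within distance $\eps$ of each other.
So again $x$ is a core point exactly when it lies on one of the lines.
\end{proof}

\begin{theorem}\label{th:benor}
For $k\leq n/2$, computing the \dbss clustering or the \hdbs hierarchy requires $\Omega(n\log(n/k))$ time in the algebraic computation tree model, even for points on a line and for Las Vegas algorithms.
\end{theorem}
\begin{proof}
We may assume that $g:=\lfloor n/(2k)\rfloor$ exceeds a large constant.
Let $\eps:=1$, and fix $k$ points at each of the positions $3n,6n,\ldots,3gn$.
The remaining points, at least $n/2$ in number, form the input.
Accept an input if all points are core points and there are exactly $g$ clusters.
A cluster has diameter less than~$n$, so in an accepted input every point is within distance $n$ of a unique fixed position.

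There are at least $g^{n/2}$ inputs that put all points on fixed positions.
They are all accepted, and they lie in distinct connected components of the accepted set.
By Ben-Or's bound~\cite{benor}, at most $2^{O(t+n)}$ of them can be accepted within $t$ steps.
So the average running time over these inputs is $\Omega(n\log g)$, and by Yao's principle the same bound applies to Las Vegas algorithms.
\end{proof}

Since $\log k=O(k^{1/3})$, we have $n\log n+nk^{1/3}=\Theta(n\log(n/k)+nk^{1/3})$.
Thus Theorem~\ref{th:plane} is optimal for all $k\leq n/2$, provided that Hopcroft's problem requires $\Omega(h^{4/3})$ time.

\section{Concluding remarks}

We showed that the planar \hdbs hierarchy can be computed in $O(n\log n+nk^{1/3})$ expected time, with matching lower bounds, and that the exact hierarchy can be computed in subquadratic time in every fixed dimension.
The lower bound for the term $nk^{1/3}$ is conditional.
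Our planar algorithm for large $k$ is randomized, and we have not implemented it.

For $d\geq3$ and large $k$ a gap remains.
The first gadget of Theorem~\ref{th:hopcroft} works unchanged for points and hyperplanes in $\Reals^d$, where the best known bound is $O(h^{2d/(d+1)})$~\cite{cz}.
This suggests $(d-1)/(d+1)$ as the right exponent of~$k$; in $\Reals^3$ that is $1/2$, whereas we obtain $6/11$.
Our planar argument relies on each level of the lifted arrangement having $O(m^2)$ vertices, and we do not know whether the corresponding bound $O(m^d)$ holds for $d\geq3$.

\end{document}
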